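\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{Satellites and the Contact Homology of Stabilized Legendrian Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2001, Ng asked whether the Chekanov--Eliashberg differential graded algebras of Legendrian satellites give nonclassical invariants of stabilized Legendrian knots in $\R^3$. We show that they do not. For every pattern, if the companion has vanishing contact homology, then the stable tame isomorphism class of the algebra of the satellite depends on the companion only through its Thurston--Bennequin and rotation numbers. The proof uses a matrix formula for this algebra, valid over $\Z$ for arbitrary patterns and companions. When the rotation numbers vanish, we also show that the stable tame class of any companion determines that of its satellites.
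\end{abstract}
\maketitle

\section{Introduction}

The differential graded algebra (DGA) of Chekanov \cite{Ch} and Eliashberg \cite{El} is generated by the crossings of a Lagrangian diagram of a Legendrian link $K\subset\R^3$, and its differential counts immersed polygons. Etnyre, Ng, and Sabloff \cite{ENS} lifted it to integer coefficients. We write $\A(K)$ for the fully noncommutative version \cite{EN}. Its stable tame isomorphism class is a Legendrian invariant, and its homology is the Legendrian contact homology of $K$. This homology vanishes when $K$ is stabilized. On the other hand, stabilized knots are not classified by their smooth type, Thurston--Bennequin number $tb$, and rotation number $r$; see \cite{EH}.

Satellites offer a possible remedy. A Legendrian link $P\subset J^1(S^1)$, the pattern, can be placed in a standard neighborhood of a knot $K$, the companion. The resulting link $S(K,P)$ often has nonzero contact homology even when $K$ is stabilized. Following a suggestion of Mishachev \cite{Mi}, Ng \cite{NgSat} asked whether $\A(S(K,P))$ contains nonclassical information about a stabilized knot $K$. He proved that it does not if $P$ crosses a meridional disk twice and has winding number $0$, and he conjectured the same for winding number $\pm2$. He left open the case of patterns with more strands, such as the $n$-copy, where he hoped for new invariants.

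Two later results concern arbitrary patterns. Ng and Rutherford \cite{NR} related normal rulings of satellites to representations of $\A(K)$. Leverson and Rutherford \cite{LR} computed $\A(S(K,P))$ when $P$ is a positive braid, and used skein relations to deduce that $\A(K)$ determines the ruling polynomials of all satellites. We answer Ng's question for the full DGA and for all patterns.

\begin{thm}\label{thm:main}
Let $K$ and $K'$ be Legendrian knots in $\R^3$ with vanishing contact homology, for instance stabilized knots, and let $P\subset J^1(S^1)$ be any Legendrian link. If $r(K)=r(K')$ and $tb(K)=tb(K')$, then $\A(S(K,P))$ and $\A(S(K',P))$ are stable tame isomorphic. If $P$ has winding number $0$, the hypothesis on $tb$ can be dropped.
\end{thm}

The knots need not be smoothly isotopic. The DGAs are $\Z$-graded with integer coefficients, and the gradings are matched as in \S\ref{sec:grading}. If $P$ has winding number $w\ne0$, the hypothesis on $tb$ is necessary, because the stable tame class determines $tb(S(K,P))=w^2tb(K)+tb(P)$.

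Transverse knots correspond to Legendrian knots up to negative stabilization, which was part of the motivation in \cite{NgSat}.

\begin{cor}\label{cor:transverse}
Let $I(K)$ be an invariant of Legendrian knots which is determined by $tb(K)$, $r(K)$, and the stable tame classes of the DGAs of the satellites of $K$. If $I$ is unchanged by negative stabilization, then $I(K)$ depends only on the self-linking number $tb(K)-r(K)$.
\end{cor}

Theorem~\ref{thm:main} comes from a formula which holds for every companion. We choose the diagram and base point of $K$ so that $t^{-1}$ does not occur in the differential of $\A(K)$; see \S\ref{sec:sat}.

\begin{thm}\label{thm:formula}
A front for $P$ determines a DGA $\B$, a complex $V$ of free $\B$-modules of finite rank, and a chain map $T:V\to V$. These depend on $K$ only through their grading, which involves $r(K)$. For a suitable diagram, $\A(S(K,P))$ is obtained from $\B$ by freely adjoining the entries of one endomorphism $A$ of $V$ for each crossing $a$ of $K$. The differential is determined by
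\[
d\circ A-(-1)^{|a|}A\circ d=\Phi(\partial a),
\]
where $\Phi$ is the ring map with $\Phi(a)=A$ and $\Phi(t)=T$.
\end{thm}

For positive braids this is the formula of \cite{LR}, in which $T$ is built from K\'alm\'an's path matrix \cite{Ka}. When the pattern has cusps, $T$ is only invertible up to homotopy. Replacing it by an invertible matrix gives the following.

\begin{thm}\label{thm:general}
Suppose that $K$, $K'$, and all components of $P$ have rotation number $0$. If $\A(K)$ and $\A(K')$ are stable tame isomorphic, then so are $\A(S(K,P))$ and $\A(S(K',P))$.
\end{thm}

We do not know whether the hypothesis on rotation numbers can be removed from Theorem~\ref{thm:general} in the $\Z$-graded setting; see Remark~\ref{rmk:rotation}. The gluing theorems of Asplund--Ekholm \cite{AE} and Ganatra--Pardon--Shende \cite{GPS} lead one to expect results of this kind up to quasi-isomorphism. They do not address stable tame isomorphism, and we do not use them.

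\subsection{Outline of the article}
Section~\ref{sec:background} fixes conventions. In \S\ref{sec:pattern} we construct $V$ and $T$, and in \S\ref{sec:formula} we prove Theorem~\ref{thm:formula}. Theorem~\ref{thm:main} and Corollary~\ref{cor:transverse} are proved in \S\ref{sec:vanishing}, and Theorem~\ref{thm:general} in \S\ref{sec:general}.

\section{Background Material}\label{sec:background}

\subsection{Semifree DGAs}
Let $\Lambda$ be either the group ring $\Z\langle t_1^{\pm1},\dots,t_s^{\pm1}\rangle$ of a free group or the polynomial ring $\Z[t]$. The variables have even degree. By a \textbf{unit} we mean $\pm$ a group element in the first case and $\pm1$ in the second. A \textbf{semifree DGA} over $\Lambda$ is a free product $\Lambda\langle a_1,\dots,a_N\rangle$ with a differential $\partial$ of degree $-1$ which vanishes on $\Lambda$. The $a_i$ do not commute with $\Lambda$.

\begin{defn}
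An \textbf{elementary change} replaces a generator $a$ by a homogeneous element $uau'+v$, where $u,u'$ are units and $v$ does not involve $a$. An isomorphism of DGAs over $\Lambda$ is \textbf{tame} if it matches the generating sets after finitely many elementary changes. A \textbf{stabilization} adjoins finitely many pairs of generators $\alpha,\beta$ with $\partial\alpha=\beta$. We write $\A\sim\A'$ if $\A$ and $\A'$ have tamely isomorphic stabilizations. An extension $R\langle x_1,\dots,x_p\rangle$ of a DGA $R$ is \textbf{triangular} if $\partial x_i\in R\langle x_1,\dots,x_{i-1}\rangle$ for all $i$.
\end{defn}

The relation $\sim$ descends to the versions of the DGA in which the $t_i$ are central, or are set to $1$ modulo $2$. The conclusions of our theorems therefore hold for those versions too. We need one form of Chekanov's cancellation argument \cite{Ch}.

\begin{lem}\label{lem:cancel}
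Let $R'$ be a stabilization of $R$, let $Q$ be a triangular extension of $R'$, and let $J\subset Q$ be the ideal generated by the stabilizing generators. Then $Q$ is tamely isomorphic to a stabilization of $Q/J$, compatibly with the projections to $Q/J$.
\end{lem}

\begin{proof}
By induction we may assume $Q=R'\langle x\rangle$. Write $R'=R\oplus J'$, where $J'=J\cap R'$. The complex $J'$ is a direct sum of tensor products over $\Z$, each with a contractible factor, so it is acyclic. Hence $\partial x=z+\partial v$ with $z\in R$ and $v\in J'$. Replace $x$ by $x-v$.
\end{proof}

\subsection{Definition of the DGA}
Give an oriented Legendrian link one base point on each component. Its DGA is semifree over $\Z\langle t_1^{\pm1},\dots,t_s^{\pm1}\rangle$ on the crossings of its $xy$-diagram. We consider immersed disks with boundary on the diagram and convex corners, and traverse their boundaries counterclockwise. A corner is \textbf{positive} if the boundary passes from the understrand to the overstrand, and \textbf{negative} otherwise. The differential $\partial a$ is a sum over the disks whose only positive corner is at $a$. Each disk contributes its word of negative corners and base points $t_i^{\pm1}$, multiplied by the signs of all its corners.

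We use the signs of \cite{EkN,Le}. Choose a direction on the understrand at each crossing $a$. A corner at $a$ has sign
\begin{equation}\label{eq:sign}
\sigma^{|a|+1},
\end{equation}
where $\sigma=1$ if the boundary runs along the understrand in the chosen direction, and $\sigma=-1$ otherwise. Reversing the choice replaces $a$ by $\pm a$.

Positive crossings have even degree and negative crossings have odd degree, so $tb=\sum_a(-1)^{|a|}$. By Stokes' theorem, the area of a disk is the total height of its positive corners minus that of its negative corners. Hence the DGA is triangular over $\Lambda$. We call the four quadrants at a crossing N, S, E, and W.

\subsection{Satellites}\label{sec:sat}
Ng's resolution \cite{NgComp} turns a front into an $xy$-diagram by smoothing the left cusps and replacing each right cusp by a loop. Type I moves create right cusps of either orientation, and type II moves push them to the right. So we may assume that the rightmost singularity of the front of $K$ is a cusp whose loop is oriented counterclockwise. Put the base point on this loop. The unbounded region lies on the right of $K$ there, so every disk passes the base point in the positive direction. Thus the crossings generate a semifree DGA $\A^+(K)\subset\A(K)$ over $\Z[t]$.

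Cut the front of $P$ along a vertical line meeting it in $n$ points, numbered $1,\dots,n$ from the top, and resolve the resulting tangle. In the resolution, the differences in height between strands increase to the right. To close the tangle, they must decrease along the rest of the circle, where the $y$-order of the strands is therefore reversed; compare \cite{NT,LR}. We obtain a diagram in an annulus. All its crossings lie in a \textbf{box}, which contains, from left to right:
\begin{enumerate}
\item a half twist with crossings $y_{ij}$, $i<j$, whose E and W quadrants are negative;
\item the resolved tangle, containing the base points of $P$, none of them on a loop;
\item a half twist with crossings $x_{ij}$, $i<j$, whose N and S quadrants are negative.
\end{enumerate}
Strand $i$ is the overstrand at $x_{ij}$ and $y_{ij}$. We arrange (3) so that, for $i<k<j$, the crossings occur in the order $x_{kj},x_{ij},x_{ik}$ from left to right. Outside the box there are $n$ parallel strands, with larger labels on top. In \eqref{eq:sign}, we direct all understrands in the box to the right.

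A neighborhood of $K$ is strictly contactomorphic to a neighborhood of the zero section of $J^1(S^1)$. Scale the $y$- and $z$-coordinates of $P$ by a small $\epsilon>0$. A diagram of $S(K,P)$ is then obtained by immersing the annulus along the diagram of $K$ \cite[\S5.1]{LR}. We put the box at the base point, so that its bottom side lies in the unbounded region.

The crossings in the box have height $O(\epsilon)$ and are called \textbf{short}. Each crossing $a$ of $K$ gives $n^2$ \textbf{long} crossings $a_{ij}$, where strand $i$ passes over strand $j$. At $a$ and $a_{ij}$ we direct the understrand by the orientation of $K$.

\subsection{Grading}\label{sec:grading}
Set $|t|=-2r(K)$. Choose an integer Maslov potential on the tangle which is even on strands oriented to the right and may jump at base points. We require it to take values $m_i$ and $m_i+2r(K)$ at the $i$-th left and right endpoints. It drops by $|t_i|$ as one passes the $i$-th base point in the positive direction. Together with a Maslov potential for $K$, it grades the satellite, and
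\[
|a_{ij}|=|a|+m_i-m_j,\qquad |x_{ij}|=m_i-m_j,\qquad |y_{ij}|=m_i-m_j-1.
\]
When $r(K)=r(K')$, we use the same potential on the tangle for both satellites. The winding number of $P$ is $w=\sum_i(-1)^{m_i}$.

\section{Pattern to Complex}\label{sec:pattern}

Let $\B$ be the DGA of the diagram of $P$ in the annulus \cite{NT}, graded as above. We follow a complex of $\B$-modules across the box from left to right. The disk counts are those of Sivek's bordered algebra \cite{SiB}. Matrix versions of them for dipped diagrams in $J^1(S^1)$ appear in \cite{LaR} and, with signs, in \cite[\S6]{Le}.

\subsection{Complexes}
A \textbf{complex} is a free graded right $\B$-module with a finite homogeneous basis $e_j$ and a map $d$ of degree $-1$ such that $d^2=0$ and $d(vb)=(dv)b+(-1)^{|v|}v\,\partial b$. We write the matrix of a module map as $\phi(e_j)=\sum_ie_i\phi_{ij}$, so that composition is matrix multiplication. Put $\delta\phi=d\phi-(-1)^{|\phi|}\phi d$. If $de_j=\sum_ie_iD_{ij}$, then
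\begin{equation}\label{eq:delta}
(\delta\phi)_{ij}=(-1)^{|e_i|}\partial\phi_{ij}+(D\phi)_{ij}-(-1)^{|\phi|}(\phi D)_{ij}.
\end{equation}

A \textbf{basis operation} permutes the basis, multiplies a basis vector by a unit, or adds to it a homogeneous multiple of another basis vector. An isomorphism is \textbf{elementary} if it matches the bases after finitely many basis operations. A \textbf{pair} is a complex with basis $\pm df,f$.

\subsection{Disks in the box}
A right end of a disk, that is, a local maximum of $x$, is a W corner or the tip of a loop. A disk with a right end of the second kind is the loop itself. A left end is an E corner or a smoothed left cusp. We use the following fact repeatedly.

\begin{itemize}
\item[$(*)$] A strip bounded above and below by the diagram cannot pass through either half twist without a positive corner.
\end{itemize}

Indeed, a half twist reverses the order of the strands. In the $y$-twist the sides of such a strip cannot turn. In the $x$-twist, moving right, a negative corner lowers the label of the upper side or raises that of the lower side. In both cases the order of the two labels is preserved, which is impossible.

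It follows from $(*)$ and the description of ends that a disk with positive corner at $y_{ij}$ stays in the $y$-twist. It is therefore the triangle formed by strands $i<k<j$ for some $k$. Whether strand $k$ passes above or below $y_{ij}$, \eqref{eq:sign} gives
\begin{equation}\label{eq:dy}
\partial y_{ij}=\sum_{i<k<j}(-1)^{m_i+m_k}y_{ik}y_{kj}.
\end{equation}

\begin{defn}
Let $V$ have basis $e_1,\dots,e_n$, with $|e_j|=-m_j$ and
\[
de_j=\sum_{i<j}e_iD_{ij},\qquad D_{ij}=(-1)^{m_i+1}y_{ij}.
\]
By \eqref{eq:dy}, $d^2=0$. Consider the immersed disks in the box, with only negative corners at crossings, whose boundary consists of two paths. One runs in the diagram from the $i$-th left endpoint to the $j$-th right endpoint. The other returns along the boundary of the box, over the top. Let $T_{ij}\in\B$ be the signed sum of their words, and let $T:V\to V$ have matrix $(T_{ij})$.
\end{defn}

Let $\ell$ be a generic vertical line between the two half twists. Number the strands on $\ell$ from the top, let $\mu_i$ be their potentials, and put $\eta_i=(-1)^{\mu_i+1}$. For $i<j$, let $b_{ij}$ be the signed count of disks to the left of $\ell$, with only negative corners at crossings, whose right end is the segment of $\ell$ between strands $i$ and $j$. Let $V^\ell$ have basis $e_j$ of degree $-\mu_j$, with
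\[
de_j=\sum_{i<j}\eta_ie_ib_{ij}.
\]
Just to the right of the $y$-twist, $b_{ij}=y_{ij}$ and $V^\ell=V$. Stopping the disks in the definition of $T$ at $\ell$ gives a map $T^\ell:V^\ell\to V$.

\begin{lem}\label{lem:sweep}
Suppose $\ell'$ lies to the right of $\ell$, with one crossing, cusp, or base point of the front between them. If $V^\ell$ is a complex, then so is $V^{\ell'}$, and $T^{\ell'}=T^\ell\tau$ for a chain map $\tau:V^{\ell'}\to V^\ell$ of the following form.
\begin{enumerate}
\item At a crossing or base point, $\tau$ is an elementary isomorphism.
\item At a left cusp, $V^{\ell'}$ is the direct sum of $V^\ell$ and a pair, and $\tau$ is the projection.
\item At a right cusp, $V^\ell$ is elementarily isomorphic to the direct sum of $V^{\ell'}$ and a pair, and $\tau$ is the inclusion.
\end{enumerate}
\end{lem}

\begin{proof}
Primes refer to $\ell'$, and entries which are not listed are unchanged. We may treat the top of the box as a strand numbered $0$. Then $T^\ell(e_j)$ obeys the same recursion as $b_{0j}$, and this determines $\tau$.

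(Base point) Suppose it lies on strand $k$ and contributes $u=t_i^{\pm1}$ when passed from left to right. Then $b'_{ik}=b_{ik}u$ and $b'_{kj}=u^{-1}b_{kj}$. These are the coefficients of $d$ after the substitution $\tau e'_k=e_ku$.

(Crossing) Let $c$ be a crossing of strands $k$ and $k+1$. By $(*)$, a disk with positive corner at $c$ has no other right end, so $\partial c=b_{k,k+1}$. For $i<k$ and $j>k+1$,
\begin{align*}
b'_{ik}&=b_{i,k+1}+b_{ik}c, & b'_{i,k+1}&=b_{ik}, & b'_{k,k+1}&=0,\\
b'_{kj}&=b_{k+1,j}, & b'_{k+1,j}&=b_{kj}-(-1)^{|c|}c\,b_{k+1,j}.
\end{align*}
These are the coefficients of $d$ in the basis with $\tau e'_k=e_{k+1}+e_kc$ and $\tau e'_{k+1}=e_k$. Indeed, $\eta_{k+1}=(-1)^{|c|}\eta_k$, and the coefficient of $e_k$ in $d(\tau e'_k)$ is $\eta_k(b_{k,k+1}-\partial c)=0$.

(Left cusp) If the new strands are $k$ and $k+1$, then $b'_{k,k+1}=1$ and all other entries involving them vanish.

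(Right cusp) Let the cusp $c$ join strands $k$ and $k+1$, and keep the old labels on the other strands. Now $\partial c=1+b_{k,k+1}$. For $i<k$ and $j>k+1$, put
\[
p_i=b_{i,k+1}+b_{ik}c,\qquad q_j=b_{kj}+c\,b_{k+1,j}.
\]
A disk between strands $i$ and $j$ either covers the loop or splits at its tip, so $b'_{ij}=b_{ij}+p_iq_j$. With $f=e_{k+1}+e_kc$ we have
\[
\tau e'_i=e_i,\qquad \tau e'_j=e_j+fq_j,\qquad df=\sum_{i<k}\eta_ie_ip_i-\eta_ke_k.
\]
So the images under $\tau$, together with $df$ and $f$, form a basis obtained by basis operations.

It remains to check that the image $M$ of $\tau$ is a subcomplex. Let $\gamma$ be the coefficient of $e_k$ in the basis where $f$ replaces $e_{k+1}$. Then $\ker\gamma=M\oplus f\B$. Since $\gamma(de_j)=\eta_kq_j$ and $\gamma(df)=-\eta_k$, the map $\gamma d$ vanishes on $M$. For $v\in M$ we may therefore write $dv=v'+f\beta$ with $v'\in M$. Applying $\gamma d$ gives $\beta=0$. Comparing the remaining coefficients shows that the differential on $M$ is given by the $b'_{ij}$.
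\end{proof}

\begin{prop}\label{prop:T}
The map $T$ is a chain map of degree $|t|$. It is the composite of the maps $\tau$ of Lemma~\ref{lem:sweep} and an elementary isomorphism.
\end{prop}

\begin{proof}
Let $\ell$ lie just to the left of the $x$-twist. By our ordering of the $x_{ij}$, a path through this twist turns at most once at an N corner. So $T=T^\ell U$, where $U$ is the upper unitriangular matrix with entries $x_{ij}$. As a map $V\to V^\ell$, it is elementary of degree $-2r(K)$.

Consider a disk with positive corner at $x_{ij}$. The argument for $(*)$ shows that, within the twist, its upper side cannot turn and its lower side turns at most once, onto a strand $k$ with $i<k<j$. A disk covering the W quadrant continues to the left of $\ell$. A disk covering the E quadrant runs around the annulus and ends at a W corner in the $y$-twist. Hence
\[
\partial x_{ij}=\sum_{i<k\le j}b_{ik}U_{kj}+\sum_{i\le k<j}(-1)^{m_i+m_k+1}U_{ik}y_{kj}.
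\]
After multiplication by $(-1)^{m_i}$, this says that $U$ is a chain map.
\end{proof}

\section{Companion to Satellite}\label{sec:formula}

\subsection{Matrix substitution}
The following is a differential graded form of Bergman's matrix reduction \cite{Be}.

\begin{defn}
Let $W$ be a complex over $\B$, let $F:W\to W$ be a chain map of degree $|t|$, and let $\A$ be semifree over $\Z[t]$. Define $\A[W,F]$ by freely adjoining to $\B$, for each generator $a$, the entries of an endomorphism $A$ of $W$ of degree $|a|$. Let $\Phi$ be the ring map with $\Phi(a)=A$ and $\Phi(t)=F$. Define $\partial A_{ij}$ by \eqref{eq:delta} and the equation
\[
\delta A=\Phi(\partial a).
\]
If $F$ is invertible, the same definition applies to DGAs over $\Z[t^{\pm1}]$.
\end{defn}

Since $\delta$ is a derivation, $\delta\Phi=\Phi\partial$. The entries of $\delta^2A$ are the $\partial^2A_{ij}$, so $\partial^2=0$.

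\begin{lem}\label{lem:functor}
If $\A\sim\A'$ over $\Z[t]$, then $\A[W,F]\sim\A'[W,F]$. If $F$ is an elementary isomorphism, the same holds over $\Z[t^{\pm1}]$.
\end{lem}

\begin{proof}
Replacing $a$ by $\pm a+v$ replaces each $A_{ij}$ by $\pm A_{ij}+\Phi(v)_{ij}$, and $\Phi(v)$ involves no entry of $A$. Multiplying $a$ on either side by $t^{\pm1}$ multiplies $A$ by $F^{\pm1}$. If $F$ is elementary, this is a sequence of row or column operations, and hence of elementary changes. A stabilizing pair gives matrices with $\delta A=A'$. By \eqref{eq:delta}, replacing each $A'_{ij}$ by $\partial A_{ij}$ is an elementary change, and the result is a stabilization.
\end{proof}

\subsection{Proof of the formula}
In this notation, Theorem~\ref{thm:formula} asserts that
\begin{equation}\label{eq:formula}
\A(S(K,P))=\A^+(K)[V,T].
\end{equation}
We prove this with $A_{ij}=(-1)^{|a|m_i}a_{ij}$. The division of disks into thin and thick ones is due to Mishachev \cite{Mi}. The position of the box is what allows us to handle cusps in the pattern.

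\begin{proof}[Proof of Theorem~\ref{thm:formula}]
(Short crossings) A disk whose positive corner is short has area $O(\epsilon)$ and only short corners. It cannot cover a complementary region of the immersed annulus, so it lies in the image $N$ of the annulus. Lift it to the universal cover of $N$. Its boundary never turns at a long crossing, so the boundary lies in a single lift of the annulus, and therefore so does the disk. Hence the short crossings generate the sub-DGA $\B$.

Now let $u$ be a disk with positive corner at $a_{ij}$. Call $u$ \textbf{thin} if, outside the box, it contains a strip bounded by two parallel strands of the annulus. Otherwise call it \textbf{thick}.

(Thin disks) Follow the strip in both directions. If one side turns at a long crossing, then by convexity the boundary runs across the strip and closes it. Exactly one of the two corners at such an end is positive. If the strip enters the box from the right, then by $(*)$ it has a positive corner in the $x$-twist, which is not allowed. If it enters from the left, it ends at a negative corner in the $y$-twist.

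So $u$ is a triangle running from the crossing $a$, in the direction of $K$, to the $y$-twist. There is one along the overstrand for each $k>i$, and one along the understrand for each $k<j$. By \eqref{eq:sign} they contribute
\begin{equation}\label{eq:thin}
\sum_{k>i}(-1)^{|a|(m_i+m_k)}y_{ik}a_{kj}
+\sum_{k<j}(-1)^{|a|+1+m_i+m_k}a_{ik}y_{kj}
\end{equation}
to $\partial a_{ij}$. Their contribution to $(-1)^{m_i}\partial A_{ij}$ is thus $\bigl(-DA+(-1)^{|a|}AD\bigr)_{ij}$.

(Thick disks) The disk misses the unbounded region, and hence the bottom of the box. Since it is thick, no component of the preimage of the boundary of the box joins two strands on the same side. Each component is therefore an arc which runs from a left endpoint over the top to a right endpoint. Call these arcs cuts.

A cut divides the domain into an inner and an outer part, according to which side maps into the box near the cut. The outer part covers the complementary region of $N$ above the box, so its area is bounded below independently of $\epsilon$. By Stokes' theorem, this area is the signed sum of the heights of its corners, up to an error $O(\epsilon)$ coming from the cut. So the outer part contains the positive corner.

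If a component of the preimage of the box were bounded by two cuts, their outer parts would be disjoint, and $u$ would have two positive corners. Every component thus has exactly one cut. In other words, it is one of the disks counted by $T$.

Outside the box, $u$ contains the whole part of the annulus to the left of each boundary arc. Slide these arcs to the core of the annulus, and replace each component in the box by the upper half of the box. This gives a disk $\bar u$ contributing to $\partial a$. Conversely, start with $\bar u$. Choose a strand for each portion of its boundary between consecutive corners and passages through the base point, beginning with $i$ and ending with $j$. At each passage, choose a disk counted by the corresponding entry of $T$. These choices determine exactly one thick disk. Up to signs, the thick disks therefore contribute $\Phi(\partial a)_{ij}$.

(Signs) Let $\bar u$ have negative corners $g_1,\dots,g_p$ and boundary arcs numbered $0,\dots,p$. Put $\sigma_\nu=1$ if arc $\nu$ follows the orientation of $K$, and $\sigma_\nu=-1$ otherwise. Inspecting a crossing gives
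\[
\sigma_\nu=(-1)^{|g_\nu|}\sigma_{\nu-1},\qquad \sigma_p=(-1)^{|a|+1}\sigma_0.
\]
Let $\alpha_\nu$ and $\beta_\nu$ be the values $m_k$ for the strands on which arc $\nu$ of $u$ begins and ends. If $\sigma_\nu=-1$, the arc misses the box and $\alpha_\nu=\beta_\nu$. So $\sigma_\nu^{\alpha_\nu+\beta_\nu}=1$ in all cases. By \eqref{eq:sign}, the product of the signs at the long corners of $u$, divided by the sign of $\bar u$, is
\[
\sigma_p^{\alpha_0+\beta_p}\prod_{\nu=1}^p\sigma_\nu^{\beta_{\nu-1}+\alpha_\nu}
=(-1)^{(|a|+1)\alpha_0}\prod_{\nu=1}^p(-1)^{|g_\nu|\beta_{\nu-1}}.
\]
The last product converts the long negative corners into entries of the matrices $\Phi(g_\nu)$. The signs of the short corners are already included in $T$. Since $\alpha_0=m_i$, the thick disks contribute exactly $\Phi(\partial a)_{ij}$ to $(-1)^{m_i}\partial A_{ij}$. Together with \eqref{eq:thin} and \eqref{eq:delta}, this gives $\delta A=\Phi(\partial a)$.
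\end{proof}

\begin{ex}
A zigzag of $K$ gives a generator $h$ with $\partial h=1$, and so a matrix $H$ with $\delta H=1$. Take $n=2$, $m_1=1$, $m_2=0$, and $y=y_{12}$. Then
\[
\partial H_{21}=0,\quad \partial H_{11}=yH_{21}-1,\quad \partial H_{22}=1-H_{21}y,\quad \partial H_{12}=yH_{22}+H_{11}y.
\]
The zigzag makes $y$ invertible in homology, but need not make $1$ a boundary. Equations of this form occur in the DGA of a $1$-handle \cite{EkN}. Leverson \cite{Le} used this resemblance to pass augmentations from links in $\#^k(S^1\times S^2)$ to satellites of stabilized unknots.
\end{ex}

\section{Companions with Vanishing Contact Homology}\label{sec:vanishing}

We first show that vanishing can be detected without inverting $t$. For a stabilized knot, this is immediate from the zigzag.

\begin{lem}\label{lem:plus}
If $\A(K)$ is acyclic, then so is $\A^+(K)$.
\end{lem}

\begin{proof}
Apply the computation of Lemma~\ref{lem:sweep} to the front of $K$, with coefficients in $\A^+(K)$, starting from the zero complex on the far left. Every $V^\ell$ is acyclic. Just before the last cusp $c$ there are two strands, so left multiplication by $b_{12}$ is bijective on the homology of $\A^+(K)$. Since $\partial c=t+b_{12}$, the same is true of $t$.

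Regard $M=\A^+(K)$ as a left module over itself, and let $M'=\Z[t^{\pm1}]\otimes_{\Z[t]}M$. The inclusion $M\subset M'$ is a quasi-isomorphism. As $M$ is a free graded $\Z[t]$-module, $M'/M$ is an acyclic complex of free abelian groups, and so is contractible.

We extend the action of the crossings from $M$ to $M'$, in triangular order. Given $a$, extend its action to any homogeneous additive map $a'$ on $M'$. The action of $\partial a$ is already defined. The map $[d,a']-\partial a$ is closed and vanishes on $M$, so it is a boundary in $\operatorname{Hom}_\Z(M'/M,M')$. We can therefore correct $a'$ so that $[d,a']=\partial a$, without changing it on $M$.

Since $t$ acts invertibly, $M'$ is now a differential graded $\A(K)$-module. As $1$ is a boundary in $\A(K)$, the module $M'$ is acyclic. Hence so is $M$.
\end{proof}

The first step of the next proof is the standard simplification of an acyclic DGA; compare \cite{Ch} and \cite[Appendix B]{NgSFT}.

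\begin{proof}[Proof of Theorem~\ref{thm:main}]
(The companion) By Lemma~\ref{lem:plus}, there is $\omega\in\A^+(K)$ of degree $1$ with $\partial\omega=1$. Stabilize by generators $\alpha,\beta$ of degrees $1,0$, and replace $\alpha$ by $h=\alpha-\omega\beta+\omega$. Then $\partial h=1$. Next replace each crossing $a$, in triangular order, by the cycle $a-h\,\partial a$. This gives
\[
\A^+(K)\sim\mathcal N=\Z[t]\langle h,z_1,\dots,z_p\rangle,\qquad \partial h=1,\quad \partial z_i=0,
\]
with $\sum_i(-1)^{|z_i|}=tb(K)+1$.

Suppose $z,z'$ are closed generators with $|z'|=|z|+1$. Replacing $z'$ by $z'+hz$ turns them into a stabilizing pair. We may therefore insert or delete closed generators in two consecutive degrees. Any two finite lists of degrees with the same signed count are related by such moves. So the class of $\A^+(K)$ over $\Z[t]$ is determined by $tb(K)$ and $|t|=-2r(K)$. The first assertion follows from \eqref{eq:formula} and Lemma~\ref{lem:functor}.

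(Winding number $0$) The DGA $\mathcal N[V,T]$ is generated over $\B$ by the entries of $H$ and $Z_1,\dots,Z_p$, where $dH+Hd=1$ and $\delta Z_i=0$. Let $\zeta_j=Z_i(e_j)$ be the columns of one of the $Z_i$. Since $D$ is strictly upper triangular, $d\zeta_j$ involves only earlier columns. Replacing $\zeta_j$ by $\zeta_j-Hd\zeta_j$ for $j=1,\dots,n$ is therefore a sequence of elementary changes, and afterwards all columns are closed.

Suppose $\zeta,\zeta'$ are closed columns of generators with $|\zeta'|=|\zeta|+1$. Replacing $\zeta'$ by $\zeta'+H\zeta$ gives $d\zeta'=\zeta$. As in Lemma~\ref{lem:functor}, their entries then form a stabilization. So, for fixed $\B$ and $V$, the class of $\mathcal N[V,T]$ depends only on the signed count of columns,
\[
\sum_{i,j}(-1)^{|z_i|+|e_j|}=(tb(K)+1)\,w.
\]
When $w=0$, this is independent of $tb(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transverse}]
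Negative stabilization lowers both $tb$ and $r$ by $1$. If $tb(K)-r(K)=tb(K')-r(K')$, stabilize each knot negatively at least once, so that the results have the same $tb$ and $r$. By Theorem~\ref{thm:main}, $I$ takes the same value on them.
\end{proof}

\section{General Companions}\label{sec:general}

An isomorphism between the DGAs of two companions may involve $t^{-1}$, while $T$ need not be invertible. We deal with this by enlarging $V$.

\begin{lem}\label{lem:strict}
Suppose that $K$ and all components of $P$ have rotation number $0$. There are a direct sum of pairs $E$ and an elementary chain automorphism $\widehat T$ of $V\oplus E$ whose component from $V$ to $V$ is $T$.
\end{lem}

\begin{proof}
We construct inductively sums of pairs $E,E'$ and an elementary chain isomorphism $V^\ell\oplus E\to V\oplus E'$ whose component from $V^\ell$ to $V$ is $T^\ell$. Start with the identity and use Lemma~\ref{lem:sweep}. At a crossing or base point, compose with $\tau$. At a right cusp, add the pair which splits off to $E$. At a left cusp, add the new pair to $E'$ and extend by the identity. Finally compose with the map $U$ of Proposition~\ref{prop:T}. We obtain an elementary isomorphism $V\oplus E\to V\oplus E'$ with component $T$.

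By hypothesis, $t$ and all the $t_i$ have degree $0$. So this isomorphism preserves the number of basis vectors in each degree. The generating function of these numbers for $E$ is $(1+z)P_E(z)$, where the Laurent polynomial $P_E$ counts the pairs in each degree. Thus $P_E=P_{E'}$, and we may identify $E'$ with $E$.
\end{proof}

\begin{lem}\label{lem:enlarge}
Let $E$ be a sum of pairs and put $W=V\oplus E$. Let $F$ be a chain endomorphism of $W$ of degree $|t|$ whose component from $V$ to $V$ is $T$. If $\A$ is triangular over $\Z[t]$, then $\A[W,F]\sim\A[V,T]$.
\end{lem}

\begin{proof}
Order the basis of $W$ so that the matrix of $d$ is strictly upper triangular. By \eqref{eq:delta}, adjoining the entries $A_{ij}$ in increasing order of $j-i$ is then a triangular extension. We use this whenever we apply Lemma~\ref{lem:cancel}.

(Changing $F$ by a homotopy) Adjoin to $\B$ the entries of endomorphisms $\Theta$ and $G$ of $W$, with $\delta\Theta=0$ and $\delta G=\Theta-F$. After elementary changes this is a stabilization. Then adjoin the matrices $A$, with $\delta A=\Phi(\partial a)$ and $\Phi(t)=\Theta$. Call the result $Q(F)$. Killing the stabilizing generators sets $G=0$ and $\Theta=F$, so Lemma~\ref{lem:cancel} gives $Q(F)\sim\A[W,F]$.

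If $L$ has entries in $\B$, replacing $G$ by $G+L$ identifies $Q(F)$ with $Q(F-\delta L)$. The endomorphisms of $W$ with zero component from $V$ to $V$ form an acyclic complex, because $E$ is contractible. So we may assume that $F=T\oplus0$.

(Removing $E$) Let $\A_k\subset\A$ be generated by the first $k$ generators. We show by induction that $\A_k[W,F]$ is tamely isomorphic to a stabilization of $\A_k[V,T]$. We also require that, after projecting to $\A_k[V,T]$, each $\Phi(x)$ with $x\in\A_k$ is block diagonal, and that its $V$-block is the matrix assigned to $x$ in $\A_k[V,T]$. Both statements hold for $k=0$.

Let $a$ be the next generator. By Lemma~\ref{lem:cancel}, $\A_{k+1}[W,F]$ is tamely isomorphic to a stabilization of $\A_k[V,T]\langle A_{ij}\rangle$. Here $\delta A=Z_V\oplus Z_E$ is the projection of $\Phi(\partial a)$. Choose an integer matrix $J$ with $\delta J=1_E$, and replace $A$ by $A-(0\oplus JZ_E)$. Now $\delta A=Z_V\oplus0$, so the three blocks of $A$ which involve $E$ are closed.

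These blocks form a stabilization. For a block with source $E$, each pair gives the equation $d(Af)=\pm A(df)$. So we may replace the entries of the column $A(df)$ by the differentials of the entries of $Af$. For the block from $V$ to $E$, \eqref{eq:delta} likewise lets us replace the entries in row $f$ by the differentials of those in row $df$. Killing these generators leaves $\A_{k+1}[V,T]$. It sends the original matrix $A$ to $A_V\oplus JZ_E$, where $A_V$ is its $V$-block. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $W=V\oplus E$ and $\widehat T$ from Lemma~\ref{lem:strict}. They are the same for $K$ and $K'$. By \eqref{eq:formula} and Lemma~\ref{lem:enlarge},
\[
\A(S(K,P))=\A^+(K)[V,T]\sim\A^+(K)[W,\widehat T]=\A(K)[W,\widehat T].
\]
Since $\widehat T$ is elementary, Lemma~\ref{lem:functor} gives $\A(K)[W,\widehat T]\sim\A(K')[W,\widehat T]$.
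\end{proof}

\begin{rmk}\label{rmk:rotation}
The rotation numbers were used only to identify $E$ with $E'$ in Lemma~\ref{lem:strict}. These always contain the same number of pairs, so Theorem~\ref{thm:general} holds for all companions and patterns if one works modulo $2$ and forgets the grading. With the $\Z$-grading and arbitrary rotation numbers, \eqref{eq:formula} and Lemma~\ref{lem:functor} give the conclusion under the stronger hypothesis that $\A^+(K)\sim\A^+(K')$ over $\Z[t]$.
\end{rmk}

\end{document}
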